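# A short proof of small-data global existence for energy-supercritical semilinear wave equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shao and Wang proved small-data global existence for $\Box u=|u|^p$ for all energy-supercritical powers in dimensions $4\le n\le 9$, and for a range of powers in higher dimensions. We give a short proof of their theorem in its full form, with critical Sobolev data and uniqueness. The only dispersive input is one ordinary Strichartz estimate, the nonlinear estimate is proved from scratch, and all powers are treated together. The argument also gives continuity in the critical Sobolev space and a larger range of powers, including every energy-supercritical power in dimension $10$.

## 1. Introduction

We study real or complex solutions of
$$
\Box u:=(\partial_t^2-\Delta)u=|u|^p,\qquad (u,\partial_tu)|_{t=0}=(f,g),\qquad x\in\mathbb R^n. \tag{1}
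$$
Put $s_c=\frac n2-\frac2{p-1}$ and $\mathcal H^\sigma=\dot H^\sigma\times\dot H^{\sigma-1}$. The power $p$ is energy-supercritical if $s_c>1$, that is, if $p>1+\frac4{n-2}$.

### Previous results

The Strauss conjecture predicts global solutions for all small $C_c^\infty$ data exactly when $p$ exceeds the positive root of $(n-1)p^2-(n+1)p-2=0$. For $n\ge4$, Sideris [17] proved blow-up below this root. Georgiev, Lindblad and Sogge [5] proved global existence above it, up to $p=1+\frac4{n-1}$. For larger powers, the work of Lindblad–Sogge [10] and Nakamura–Ozawa [12] gives global existence when $p>\lfloor s_c\rfloor$, and in particular when $s_c\le1$.

The best result I know for $s_c>1$ and $n\geq4$ is due to Shao and Wang [16, Theorem 1.1]. They obtain global weak solutions for small $C_c^\infty$ data if $n\le 9$, or if
$$
p>s_c-\bar s_0,\qquad \bar s_0=\frac12+\frac{n-3}{2\max(n-1-p,\,n-3)}\le 1. \tag{2}
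$$
Their more precise Theorem 3.1 treats data in $\mathcal H^{s_c}$. It gives local existence, global existence for small data, uniqueness in a space $L^q_tL^r_x$, and regularity in certain Besov spaces and in $C^1_t\mathcal S'$.

### Results

**Theorem 1.** *Let $n\ge4$ and $p>1+\frac4{n-2}$. Let $q,r$ satisfy*
$$
\max(2,p)\le q\le\min\Big(2p,\ \frac{(n+1)(p-1)}2\Big),\qquad \frac1q+\frac nr=\frac2{p-1}, \tag{3}
$$
*and assume that*
$$
s_c<p+\frac12+\frac pq. \tag{4}
$$
*For every $(f,g)\in\mathcal H^{s_c}$ there is $T>0$ such that (1) has a unique weak solution $u\in L^q([0,T);L^r)$. If $\|(f,g)\|_{\mathcal H^{s_c}}$ is sufficiently small, one can take $T=\infty$. Moreover,*
$$
(u,\partial_tu)\in C_b([0,T);\mathcal H^{s_c}),\qquad u\in L^q([0,T);\dot B^s_{b,2}),
$$
*where $b$ and $s$ are defined by*
$$
\kappa=1-\frac pq,\qquad \frac1a=\frac12+\frac{2\kappa}{n-1},\qquad \frac1b=\frac1a-\frac{p-1}r,\qquad s=\frac nb-\frac nr. \tag{5}
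$$

Here $C_b$ means bounded and continuous. Negative times follow by time reversal. Since $p/q\ge\frac12$, condition (2) implies (4) for every $q$ allowed in (3). Section 5 reads off both theorems of [16], with their exact exponents.

**Corollary 2.** *Let $n\ge4$ and $p>1+\frac4{n-2}$. Small data in $\mathcal H^{s_c}$ give global solutions of (1) whenever*
$$
s_c<\min\Big(p+\frac32,\ \frac{3p+1}2\Big).
$$
*For $n\le10$ this holds for every such $p$.*

With the results quoted above, this gives the global existence asserted by the Strauss conjecture in dimension $10$, where (2) excludes $2\le p\le3$.

### What is new, and why the proof is simpler

The proof in [16] quotes a fractional chain rule [11] that puts fewer than $p$ derivatives on $|u|^p$. When $p<2$, it compensates with Foschi's estimates for non-admissible pairs [4]. This requires a case distinction and a lengthy verification of auxiliary exponents.

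We use instead the fact that $|u|^p$ can take almost $p+1/a$ derivatives in $L^a$. The ordinary Strichartz estimate then suffices. Section 3 proves this fact directly, using Taylor's formula and a change of variables on intervals of monotonicity.

The solution then comes from a single contraction argument. Thus we need neither Foschi's theorem nor a quoted chain rule. The fractional Leibniz rule, the duality theory of Besov spaces and the separate time-regularity arguments of [16] also disappear.

The gain of $1/a$ derivatives is a known phenomenon. It goes back to Bourdaud–Meyer [3] and Oswald [13] for $|u|$; see Kateb [7] for powers. Pineau and Taylor [15] proved estimates of this kind for complex functions and applied them to Schrödinger and heat equations. In an informal discussion they also point out that their methods should improve the theory for wave equations.

Lemma 3 below draws on the use of $\rho$-variation for composition operators, as in [2], and its second half is a proof of Peetre's embedding of $\dot B^{1/\rho}_{\rho,1}(\mathbb R)$ into functions of bounded $\rho$-variation [14]. Contracting in a weaker norm is Kato's device [8], and localization to cones is used in [10, 16]. The contributions here are the short proof of the scale-invariant estimate in Proposition 4 and the resulting proof and extension of the Shao–Wang theorem.

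## 2. Standard tools

We write $\|\cdot\|_m$ for the norm of $L^m(\mathbb R^n)$, and $\langle y\rangle=1+|y|$.

**Littlewood–Paley theory** [1, Chapter 2]. Fix a real radial Schwartz function $\psi$, with $\hat\psi$ supported in an annulus and $\sum_{j\in\mathbb Z}\hat\psi(2^{-j}\xi)=1$ for $\xi\ne0$. All moments of $\psi$ vanish. Let $P_j$ be convolution with $2^{jn}\psi(2^j\cdot)$. If $w\in L^m$ and $1<m<\infty$, then $w=\sum_jP_jw$ in $L^m$.

For $\sigma<n/m$, the space $\dot B^\sigma_m=\dot B^\sigma_{m,2}$ consists of the tempered distributions with $w=\sum_jP_jw$ and
$$
\|w\|_{\dot B^\sigma_m}=\big\|2^{j\sigma}\|P_jw\|_m\big\|_{\ell^2}<\infty .
$$
We set $\dot H^\sigma=\dot B^\sigma_2$. These are the realizations used in [16]. Bernstein's inequality reads
$$
\|\partial^\alpha P_jw\|_{m_2}\lesssim 2^{j(|\alpha|+n/m_1-n/m_2)}\|P_jw\|_{m_1}\qquad(m_1\le m_2).
$$
Let $2\le b<r<\infty$ and $s=n/b-n/r$. Bernstein's inequality and the square function estimate give
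$$
\dot B^s_b\subset\dot B^{n/m-n/r}_m\quad(b\le m<\infty),\qquad \dot B^s_b\subset\dot B^0_r\subset L^r. \tag{6}
$$

**The linear equation** [6, §6.2]. Let $I=[0,T)$ with $0<T\le\infty$. A weak solution of $\Box u=H$ with data $(f,g)$ is one for which
$$
\int_I\!\int (u\,\Box\varphi-H\varphi)\,dx\,dt=\int\big(g\,\varphi(0)-f\,\partial_t\varphi(0)\big)\,dx
$$
for all $\varphi\in C_c^\infty((-\infty,T)\times\mathbb R^n)$. It is unique and equals $W(f,g)+GH$, where
$$
W(f,g)=\cos(t|\nabla|)f+\frac{\sin(t|\nabla|)}{|\nabla|}g,\qquad
GH=\int_0^t\frac{\sin((t-t')|\nabla|)}{|\nabla|}H(t')\,dt'.
$$
By finite speed of propagation, $GH=G(\mathbf 1_{K_R}H)$ on the cone $K_R=\{(t,x):t\in I,\ |x|<R-t\}$.

**The Strichartz estimate** [9, Corollary 1.3]. For $n\ge4$, call $(q,b)\in[2,\infty]\times[2,\infty)$ *admissible* if $\frac1q\le\frac{n-1}2(\frac12-\frac1b)$. Suppose that $(q,b)$ and $(\ell',a')$ are admissible, where primes denote dual exponents, and that
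$$
\frac1q+\frac nb=\frac n2-\gamma=\frac1\ell+\frac na-2 .
$$
Then $u=W(f,g)+GH$ satisfies, uniformly in $T$,
$$
\|u\|_{L^qL^b}+\|(u,\partial_tu)\|_{C_b(I;\mathcal H^\gamma)}\lesssim\|(f,g)\|_{\mathcal H^\gamma}+\|H\|_{L^\ell L^a}. \tag{7}
$$

## 3. The nonlinear estimate

In this section $p>1$, $a>1$ and $\rho=pa$. For $D,z\ge0$ put
$$
\Theta(D,z)=D^p\,\frac{D}{D+z},\qquad \Theta(0,0)=0 .
$$
This function is nondecreasing in $D$, nonincreasing in $z$, and at most $D^p$.

**Lemma 3.** *Let $w,h_j\in C^1(\mathbb R;\mathbb R)$. Suppose that $w'=\sum_jh_j$ pointwise and that $w'\to0$ at $\pm\infty$. Then*
$$
\Big(\int_{\mathbb R}\Theta(|w'|,|w|)^a\Big)^{1/\rho}\lesssim\sum_j\Big(\int_{\mathbb R}|h_j|^{\rho-1}|h_j'|\Big)^{1/\rho}.
$$

*Proof.* Let $J$ run over the component intervals of $\{w'\ne0\}$, and put $M_J=\sup_J|w'|$. Since $w$ is monotone on $J$, we can substitute $z=w(x)$. As $a>1$, this gives
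$$
\int_J\Theta(|w'|,|w|)^a
\le M_J^{\rho-1}\int_J\Big(\frac{M_J}{M_J+|w|}\Big)^a|w'|
\le M_J^{\rho-1}\int_{\mathbb R}\Big(\frac{M_J}{M_J+|z|}\Big)^adz
=\frac{2M_J^\rho}{a-1}.
$$

It remains to bound $(\sum_JM_J^\rho)^{1/\rho}$. Since $w'$ tends to zero at the ends of $J$,
$$
M_J\le\operatorname{osc}_Jw'\le\sum_j\operatorname{osc}_Jh_j .
$$
For real $A,B$ we have $|A-B|^\rho\le2^{\rho-1}\big||A|^{\rho-1}A-|B|^{\rho-1}B\big|$. Therefore
$$
\sum_J(\operatorname{osc}_Jh_j)^\rho\lesssim\sum_J\operatorname{osc}_J\big(|h_j|^{\rho-1}h_j\big)\le\rho\int_{\mathbb R}|h_j|^{\rho-1}|h_j'| .
$$
The triangle inequality in $\ell^\rho$ finishes the proof. ∎

**Proposition 4.** *Let $2\le b<r<\infty$, and suppose that*
$$
\frac1a=\frac{p-1}r+\frac1b,\qquad s:=\frac nb-\frac nr<p+\frac1a .
$$
*Then every complex-valued $u\in\dot B^s_b$ satisfies*
$$
\big\||u|^p\big\|_{r/p}+\big\||u|^p\big\|_{\dot B^s_a}\lesssim\|u\|_{\dot B^s_b}^p .
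$$

*Proof.* Note that $s=n/a-np/r$ and $b<\rho<r$. In particular $r/p>a>1$. Put $c_j=2^{js}\|P_ju\|_b$ and normalize $\|c\|_{\ell^2}=1$. By (6) and Bernstein's inequality,
$$
\|u\|_r\lesssim1,\qquad \|P_ju\|_\rho\lesssim2^{-js/p}c_j. \tag{8}
$$
This gives the $L^{r/p}$ bound, and hence $|u|^p=\sum_jP_j(|u|^p)$.

Fix an integer $N\ge p+1$. The hypothesis on $s$ ensures that
$$
\varepsilon=\min\Big(s,\ N-s,\ 1+\frac1\rho-\frac sp\Big)>0 .
$$
It suffices to prove that
$$
\|P_0(|u|^p)\|_a\lesssim E:=\sum_j2^{-\varepsilon|j|}c_j. \tag{9}
$$
Indeed, applying (9) to $2^{-kn/r}u(2^{-k}\cdot)$ gives $2^{ks}\|P_k(|u|^p)\|_a\lesssim\sum_j2^{-\varepsilon|j|}c_{j+k}$, and the right side is bounded in $\ell^2_k$.

*Step 1: replace $u$ by a polynomial.* Let $v=\sum_{j\le0}P_ju$. By Bernstein's inequality this series converges uniformly with all its derivatives. Since $v$ is the convolution of $u$ with a Schwartz function, each $\partial^\alpha v$ vanishes at infinity and satisfies $\|\partial^\alpha v\|_r\lesssim1$. Put
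$$
\pi(x,y)=\sum_{|\alpha|<N}\partial^\alpha v(x)\frac{y^\alpha}{\alpha!},\qquad A(x)=\int\psi(y)\,|\pi(x,y)|^p\,dy .
$$
Then $\|\pi(\cdot,y)\|_r\lesssim\langle y\rangle^N$. Taylor's formula with integral remainder gives
$$
\begin{aligned}
\|u(\cdot+y)-\pi(\cdot,y)\|_b&\lesssim\|u-v\|_b+|y|^N\|\nabla^Nv\|_b\\
&\lesssim\sum_{j>0}2^{-js}c_j+|y|^N\sum_{j\le0}2^{j(N-s)}c_j\lesssim\langle y\rangle^NE .
\end{aligned}
$$
Now $P_0(|u|^p)(x)=\int\psi(y)|u(x+y)|^p\,dy$, and
$$
\big||z_1|^p-|z_2|^p\big|\le p\,(|z_1|+|z_2|)^{p-1}|z_1-z_2|. \tag{10}
$$
By the inequalities of Minkowski and Hölder,
$$
\|P_0(|u|^p)-A\|_a\lesssim E\int|\psi(y)|\langle y\rangle^{Np}\,dy\lesssim E .
$$

*Step 2: use the vanishing moments.* Fix $x$ and put $z=v(x)$. Let $D$ be the largest of the numbers $|\partial^\alpha w(x)|$, where $w\in\{\operatorname{Re}v,\operatorname{Im}v\}$ and $1\le|\alpha|<N$. Then $\pi(x,y)=z+\zeta(y)$, where $\zeta$ is a polynomial with $|\zeta(y)|\lesssim D\langle y\rangle^N$.

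If $|z|\le D$, then $|A(x)|\lesssim D^p$ directly.

If $|z|>D$, let $Q$ be the Taylor polynomial of degree $N-1$ at $0$ of the function $\zeta\mapsto|z+\zeta|^p$ on $\mathbb C=\mathbb R^2$. Then
$$
\big||z+\zeta|^p-Q(\zeta)\big|\lesssim|z|^{p-N}|\zeta|^N\qquad\text{for all }\zeta\in\mathbb C .
$$
For $|\zeta|\le|z|/2$ this is Taylor's theorem. For $|\zeta|>|z|/2$, the term $|z+\zeta|^p$ and each term of $Q$ obey the bound separately. Since $Q(\zeta(y))$ is a polynomial in $y$, its integral against $\psi$ vanishes. Hence
$$
|A(x)|\lesssim|z|^{p-N}D^N\le D^{p+1}/|z|.
$$

In both cases $|A(x)|\lesssim\Theta(D,|z|)$. Since $|w|\le|v|$, it follows that
$$
|A|\lesssim\sum_{w\in\{\operatorname{Re}v,\operatorname{Im}v\}}\ \sum_{1\le|\alpha|<N}\Theta(|\partial^\alpha w|,|w|). \tag{11}
$$

*Step 3: integrate.* We claim that each term of (11) satisfies
$$
\big\|\Theta(|\partial^\alpha w|,|w|)\big\|_a^{1/p}\lesssim\sum_{j\le0}2^{j(1+1/\rho)}\|P_ju\|_\rho. \tag{12}
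$$
If $|\alpha|\ge2$, the left side is at most $\|\partial^\alpha w\|_\rho$. Then (12) follows from Bernstein's inequality, because $|\alpha|>1+1/\rho$.

If $\partial^\alpha=\partial_i$, let $h_j$ be the corresponding real or imaginary part of $\partial_iP_ju$, for $j\le0$. Apply Lemma 3 on each line parallel to the $x_i$-axis, and take the $L^\rho$ norm in the other variables. This bounds the left side of (12) by a constant times
$$
\sum_{j\le0}\Big(\int_{\mathbb R^n}|h_j|^{\rho-1}|\partial_ih_j|\Big)^{1/\rho}
\le\sum_{j\le0}\|h_j\|_\rho^{1-1/\rho}\|\partial_ih_j\|_\rho^{1/\rho}.
$$
Bernstein's inequality again gives (12).

By (8), the right side of (12) is $\lesssim E$. Since $E\lesssim1$, we obtain $\|A\|_a\lesssim E^p\lesssim E$. Together with Step 1, this proves (9). ∎

## 4. Proof of Theorem 1

**The exponents.** By (3), we have $0\le\kappa\le\frac12$ and $\tau:=\frac{p-1}q\in[\frac2{n+1},1)$. Thus $1<a\le2$, and $((q/p)',a')=(1/\kappa,a')$ is admissible by the definition of $a$.

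Since $0<\frac{p-1}r=\frac{2-\tau}n<\frac12$, both $r$ and $b$ are positive and finite. The pair $(q,b)$ is admissible because
$$
\frac{n-1}2\Big(\frac12-\frac1b\Big)-\frac1q=\frac{n-1}{2n}(2-\tau)-(1-\tau)=\frac{(n+1)\tau-2}{2n}\ge0 .
$$
The scaling relation in (3) gives
$$
\frac1q+\frac nb=\frac n2-(s_c-s)=\frac pq+\frac na-2.
$$
So (7) holds with $\ell=q/p$ and $\gamma=s_c-s$. Finally, by (5) and (4),
$$
s=s_c-1+\frac{n+1}{n-1}\kappa>0,\qquad s-\frac1a=s_c-\frac12-\frac pq<p .
$$
Hence $2\le b<r<\infty$, and Proposition 4 applies.

**The estimate for sizes.** Let $X=L^q(I;\dot B^s_b)$, so that $X\subset L^qL^r$ by (6). For $(f,g)\in\mathcal H^{s_c}$ and $H\in L^{q/p}(I;\dot B^s_a\cap L^{r/p})$, the function $w=W(f,g)+GH$ satisfies
$$
\|w\|_X+\|(w,\partial_tw)\|_{C_b(I;\mathcal H^{s_c})}\lesssim\|(f,g)\|_{\mathcal H^{s_c}}+\|H\|_{L^{q/p}\dot B^s_a}. \tag{13}
$$
To see this, apply (7) to $P_jw$, multiply by $2^{js}$, and take the $\ell^2$ norm in $j$. Minkowski's inequality applies on both sides, since $q/p\le2\le q$. In particular, $\sum_jP_j(w,\partial_tw)$ converges in $C_b(I;\mathcal H^{s_c})$. Its sum is $(w,\partial_tw)$, because $f$, $g$ and $H$ are the sums of their dyadic pieces.

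By (13) and Proposition 4, with $C$ independent of $T$,
$$
\|G(|u|^p)\|_X\le C\|u\|_X^p. \tag{14}
$$

**The estimate for differences.** Define the norm
$$
\|w\|_Y=\sup_{R>0}R^{-s}\|\mathbf 1_{K_R}w\|_{L^qL^b}.
$$
Since $s=n/b-n/r$, Hölder's inequality gives $\|w\|_Y\lesssim\|w\|_{L^qL^r}$.

Let $u,v\in L^qL^r$ agree for times outside an interval $J\subset I$; the case $J=I$ is allowed. Apply (7) with zero data and source $\mathbf 1_{K_R}(|u|^p-|v|^p)$. Finite speed of propagation, (10) and Hölder's inequality give
$$
\|G(|u|^p-|v|^p)\|_Y\le C\,\big\||u|+|v|\big\|_{L^q(J;L^r)}^{p-1}\,\|u-v\|_Y. \tag{15}
$$

**Existence.** The ball $\mathcal B=\{u\in X:\|u\|_X\le2\eta\}$ is complete in the $Y$ norm. Indeed, as a subset of the reflexive space $L^qL^r$, it is convex, bounded, and closed by Fatou's lemma. Thus a $Y$-Cauchy sequence $(u_k)$ in $\mathcal B$ has a subsequence converging weakly to some $u\in\mathcal B$. The $Y$ norm is continuous on $L^qL^r$, hence weakly lower semicontinuous. Therefore
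$$
\|u_k-u\|_Y\le\sup_{l\ge k}\|u_k-u_l\|_Y\to0 .
$$

Fix $\eta>0$ so small that $C(2\eta)^p\le\eta$ in (14), and that the coefficient of $\|u-v\|_Y$ in (15) is at most $\frac12$ on $\mathcal B$. This choice does not depend on $T$.

By (13) and $q<\infty$, we have $\|W(f,g)\|_X\le\eta$ when $T$ is small. For small data the same holds with $T=\infty$. By (14) and (15), the map
$$
u\longmapsto W(f,g)+G(|u|^p)
$$
sends $\mathcal B$ to itself and is a contraction in $Y$. Its fixed point is a weak solution of (1) in $X$. By (13), it satisfies $(u,\partial_tu)\in C_b(I;\mathcal H^{s_c})$.

**Uniqueness.** If $u,v\in L^q(I;L^r)$ are weak solutions with the same data, then $u-v=G(|u|^p-|v|^p)$. Divide $I$ into finitely many intervals $J=[t_i,t_{i+1})$ on each of which the coefficient in (15) is at most $\frac12$.

Suppose that $u=v$ before time $t_i$. Then (15), applied on $[0,t_{i+1})$, gives $\|u-v\|_Y\le\frac12\|u-v\|_Y<\infty$. So $u=v$ before time $t_{i+1}$, and induction completes the proof. ∎

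## 5. Consequences

**Proof of Corollary 2.** Take $q=\max(2,p)$. It satisfies (3), since $\frac{p-1}q\ge\min(\frac12,\frac2{n-2})\ge\frac2{n+1}$. Condition (4) becomes the condition of the corollary. With $x=p-1$, it reads
$$
\frac n2<\min\Big(\frac52+x+\frac2x,\ \ 2+\frac{3x}2+\frac2x\Big).
$$
The right side is at least $\min(\frac52+2\sqrt2,\ 2+2\sqrt3)>5$. ∎

**Theorem 1.1 of [16].** This follows from Corollary 2, because $C_c^\infty\times C_c^\infty\subset\mathcal H^{s_c}$ and (2) implies $s_c<p+1$.

For $n\ge10$, that theorem also writes (2) out explicitly. Clearing denominators gives the same description:

- For $p\ge2$, condition (2) is $p^2-\frac n2p+\frac n2+1>0$. The left side is nonpositive at $p=2$, so this means $p>\frac14\big(n+\sqrt{(n-4)^2-32}\big)$.
- For $p<2$, it is $p^3-\frac{3n-1}2p^2+\frac{n^2+5}2p-\frac{n^2+n}2<0$. This cubic increases on $(-\infty,2]$ and equals $\frac12(n-3)(n-10)\ge0$ at $2$. So the condition says that $p$ is below its smallest real root.

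**Theorem 3.1 of [16].** Under (2), that theorem asserts existence and uniqueness as in Theorem 1, with $r$ as in (3) and
$$
q=p\quad(p\ge2),\qquad q=\frac{2(n-1-p)}{n-3}\quad(p<2).
$$
The first value was checked above. The second satisfies (3) because
$$
2<q<\frac{2(n-2)}{n-3}\le\frac{2(n+1)}{n-2}<\min\Big(2p,\ \frac{(n+1)(p-1)}2\Big).
$$
So Theorem 1 applies. The remaining assertion of [16] is that
$$
u\in C^1_t\mathcal S'\cap L^q\dot B^0_r\cap L^q\dot B^{s_c-s_0}_{r_0},\qquad s_0=\frac n2-\frac1q-\frac n{r_0}.
$$
In our notation, its definitions (C1) and (C2) of $r_0$ both read
$$
\frac1{r_0}=\frac12-\frac{p-1}r+\frac{\kappa}{n-1-\delta},\qquad 0<\delta<\frac{n-1}2 .
$$
Comparison with (5) shows that $b\le r_0<\infty$. Also $s_c-s_0=n/r_0-n/r$. Both Besov memberships therefore follow from $u\in X$ and (6). Membership in $C^1_t\mathcal S'$ follows from $(u,\partial_tu)\in C_b(I;\mathcal H^{s_c})$.

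**Remark.** The proof applies unchanged to any $F:\mathbb C\to\mathbb C$ that is $C^N$ away from $0$, with $F(0)=0$ and $|D^kF(z)|\lesssim|z|^{p-k}$ for $0\le k\le N$. This includes $\pm|u|^{p-1}u$. Step 2 uses this smoothness away from $0$, so we make no claim about the merely Hölder nonlinearities mentioned in [16, Remark 1.3].
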